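# The Probability of a Successful Guess: General Sources and Exact Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shannon cipher system is studied when secrecy is measured by the probability that a single guess of the eavesdropper meets a fidelity criterion. For memoryless sources, the optimal exponent of this probability was found by Issa and Wagner and by Weinberger and Merhav. Here the probability itself is first bounded from both sides, for every finite source and every pair of fidelity criteria, in terms of one linear program. The bounds are then evaluated for memoryless sources. Above a critical key rate, the ratio of the optimal probability to that of a blind guess tends to one exponentially fast. Below it, the probability is determined up to a constant factor if the channel rate is large, or if the single-letter optimum is nondegenerate and leaves the rate constraint slack. In the latter case the polynomial prefactor is found explicitly. The exact order is also obtained for a class of binary sources with memory.

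## I. Introduction

Encrypted traffic can betray its content through features such as packet timing [2], and hiding those features costs delay, bandwidth or secret key. A designer who cannot hide them completely needs to know how likely an observer is to recover the protected data. Issa and Wagner [1] took this probability as the measure of secrecy. In their model, a transmitter describes $X^n$ over a public channel of rate $R$, using a key of rate $r$. The legitimate receiver must meet a distortion level $D$, except with probability $2^{-n\alpha}$. An eavesdropper sees the message, makes one guess, and succeeds if its distortion is at most $D_e$.

Let $S_n^\star$ be the smallest success probability that the primary user (the transmitter and the receiver together) can enforce. For a discrete memoryless source (DMS) and additive distortion measures, [1, Theorem 2] states that

$$-\log S_n^\star=nE+o(n),\qquad E=\min\{E_0,\;r+E_1\}.\tag{1}$$

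Here $E_0$ is the exponent of a blind guess, and $E_1$ is a single-letter quantity recalled in Section IV. This paper weakens the hypotheses of (1) and strengthens its conclusion.

We first drop memorylessness, additivity and the limit in $n$ (cf. Theorem 1). For any finite source, the optimal success probability is governed by two numbers: the blind success probability, and the value of a linear program divided by the number of keys. The upper and lower bounds differ by logarithmic factors in the probability and in the number of messages, and by a factor of two in the receiver's error probability.

Next, we return to the DMS (cf. Theorem 2). Under the hypotheses of [1], the term $o(n)$ in (1) is $O(\log^2 n)$. If $r+E_1>E_0$, the message multiplies the eavesdropper's chances by only $1+2^{-\Omega(n)}$. If $r+E_1<E_0$, and the optimum defining $E_1$ is nondegenerate with a slack rate constraint, then

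$$S_n^\star=\Theta\big(n^{-\kappa}2^{-nE}\big).$$

The power is $\kappa=1/2$ when the reliability constraint is slack, whatever the alphabet sizes. It is $\kappa=1+\theta/2$ when that constraint has Lagrange multiplier $\theta>0$. Finding the remaining constant in general would determine the asymptotic rate of binary error-correcting codes (cf. Proposition 7). We also obtain the exact order for binary sources that contain an independent noise component, including symmetric Markov chains at small distortion (cf. Proposition 8).

Besides [1], the closest work is that of Weinberger and Merhav [3], who proposed the metric independently and also established (1), allowing a variable key rate. To our knowledge, these exponents are the sharpest earlier results for the problem. We consider fixed key rates only.

## II. Secrecy Metric

Shannon [4] measured partial secrecy by equivocation. Later metrics specify what the eavesdropper does. Merhav and Arıkan [5] count guesses, Yamamoto [6] uses the expected distortion, and Schieler and Cuff [7] use the least distortion in a list. As explained in [1], the first two can rate a system highly even when its source is easy to guess at the first attempt. Hanawal and Sundaresan [8] treated general sources for the metric of [5].

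Merhav [9] studied the probability of one exact guess, and called a system secure when this probability has the same exponent as a blind guess. Equality of exponents still allows the message to improve the eavesdropper's chances by a factor such as $2^{\sqrt n}$. For this reason we work with the probability itself. More generally, we allow the expected gain of a guess, which is the $g$-vulnerability of Alvim *et al.* [10]. One choice of gain gives maximal leakage, whose first-order behavior in the cipher system was found by Issa, Wagner and Kamath [11], with an extension to successive refinement by Wu, Bai and Zhou [12].

Several of our tools come from earlier work. Linear programs have been used for channels of least leakage [13] and for finite-blocklength converses [14]. Our compression step is a likelihood encoder [15]. Our encryption step combines homophonic splitting [16] with a pad drawn from a small set [17], [18], a combination that Ryabko [19] used for entropic security. We split according to the eavesdropper's gain rather than the probability of the message. A Chernoff bound over keys appears in [7] and [1]. The estimates for distortion balls follow the tilting method of Bahadur and Ranga Rao [20]; related estimates appear in [21], [22].

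## III. Cipher System with an Arbitrary Source

Let $\mathcal X,\mathcal Y,\mathcal V$ be finite sets, and let $X\sim P$. The acceptable reconstructions form a set $\mathcal A\subseteq\mathcal X\times\mathcal Y$. The eavesdropper has a gain function $g:\mathcal X\times\mathcal V\to[0,\infty)$, usually the indicator of success. We write $\log$ for base two and $\ln$ for base $e$.

An $(M,K,\varepsilon)$ code has $M$ messages and a key that is uniform on $K$ values and independent of $X$. Its encoder $f(m|x,k)$ and decoder $h(y|m,k)$ may be stochastic, and they satisfy $\Pr((X,Y)\notin\mathcal A)\le\varepsilon$. With $\bar f(m|x)=K^{-1}\sum_k f(m|x,k)$, the best guessing rule earns

$$S(f)=\sum_m\max_v\sum_xP(x)\bar f(m|x)g(x,v).$$

Let $S^\star$ be the infimum of $S(f)$ over such codes. Let $S_0=\max_v\mathbf E[g(X,v)]$ be the value of a blind guess.

For real $M>0$, define

$$\Lambda(M,\varepsilon)=\min_W\sum_y\max_v\sum_xP(x)W(y|x)g(x,v),\tag{2}$$

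where $W\ge0$ vanishes outside $\mathcal A$ and satisfies

$$\sum_yW(y|x)\le1\ \ \text{for all }x,\qquad\sum_{x,y}P(x)W(y|x)\ge1-\varepsilon,\qquad\sum_y\max_xW(y|x)\le M.\tag{3}$$

Introducing a variable for each maximum makes this a linear program. An infeasible problem has value $+\infty$. With $L=48\ln(2|\mathcal X|)$, put

$$\Lambda^-=\Lambda(M,\varepsilon),\qquad\Lambda^+=\begin{cases}\Lambda(M,\varepsilon),&M\ge2|\mathcal Y|,\\ \Lambda(M/L,\varepsilon/2),&\text{otherwise.}\end{cases}$$

In both cases $\Lambda^-\le\Lambda^+\le\Lambda(M/L,\varepsilon/2)$.

**Theorem 1.** *For all $P,\mathcal A,g$, all integers $M\ge2$ and $K\ge1$, all $\varepsilon\in[0,1)$, and all $t>0$,*

$$\max\Big\{S_0,\frac{\Lambda^-}{K}\Big\}\le S^\star\le\frac{e^t-1}{t}\,S_0+\frac{16\ln|\mathcal V|}{t}\cdot\frac{\Lambda^+}{K}.\tag{4}$$

Two choices of $t$ will be used repeatedly. For $0<\delta<1$, taking $t=\sqrt\delta$ and $t=\ln(1/\delta)$ gives, respectively,

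$$\frac{\Lambda^+}{K}\le\delta S_0\ \Longrightarrow\ 1\le\frac{S^\star}{S_0}\le1+(1+16\ln|\mathcal V|)\sqrt\delta,\tag{5}$$

$$S_0\le\delta\,\frac{\Lambda^+}{K}\ \Longrightarrow\ \frac{\Lambda^-}{K}\le S^\star\le\frac{1+16\ln|\mathcal V|}{\ln(1/\delta)}\cdot\frac{\Lambda^+}{K}.\tag{6}$$

If $\ln|\mathcal V|=O(n)$ and $\delta$ is exponentially small in $n$, the factor in (6) is bounded.

*Remark 1.* The dependence on $|\mathcal V|$ cannot be removed. Let $X$ be uniform on $K^2$ points, require exact reconstruction with $\varepsilon=0$ and $M=2K^2$, and let a guess be a list of $K$ points. Then $S_0=\Lambda^\pm/K=1/K$. Yet $S^\star=1$, because each message leaves at most $K$ candidates.

### A. Achievability for the Primary User

A *partial code* of size $N$ consists of points $y_1,\dots,y_N$ and weights $\varphi(j|x)\ge0$ with $\sum_j\varphi(j|x)\le1$. We require $\varphi(j|x)=0$ unless $(x,y_j)\in\mathcal A$. Its *loss* is $1-\sum_{x,j}P(x)\varphi(j|x)$, and its *value* is

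$$\sum_j\max_va_j(v),\qquad\text{where } a_j(v)=\sum_xP(x)\varphi(j|x)g(x,v).$$

The first lemma encrypts an arbitrary partial code.

**Lemma 1.** *Suppose a partial code has size $N\le M/2$, loss at most $\varepsilon$, and value at most $\Gamma$. Then, for all $t>0$,*

$$S^\star\le\frac{e^t-1}{t}S_0+\frac{2\ln|\mathcal V|}{t}\cdot\frac\Gamma K.$$

*Proof.* By continuity, assume $\Gamma>0$. Split each index $j$ into $1+\lfloor M\max_va_j(v)/(2\Gamma)\rfloor$ equally likely copies. This produces at most $N+M/2\le M$ indices. Add unused indices and relabel by $\mathbb Z_M$. Now $a_j(v)\le2\Gamma/M$ for all $j$ and $v$.

Draw pads $b_1,\dots,b_K$ independently and uniformly from $\mathbb Z_M$. Given $x$ and the key $k$, the transmitter selects $j$ with probability $\varphi(j|x)$ and sends $j+b_k$. With the remaining probability it sends a uniform message. The receiver outputs $y_{m-b_k}$. Every choice of pads gives an $(M,K,\varepsilon)$ code.

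Let $a_\perp(v)=\mathbf E[g(X,v)]-\sum_ja_j(v)\ge0$. Then

$$S(f)=\frac1M\sum_m\max_vZ_{m,v},\qquad Z_{m,v}=a_\perp(v)+\sum_{k=1}^K\frac MKa_{m-b_k}(v).$$

The $K$ summands are independent and lie in $[0,\beta]$, where $\beta=2\Gamma/K$. Moreover, $\mathbf E[Z_{m,v}]=\mathbf E[g(X,v)]\le S_0$. Since $e^{tz}\le1+(e^t-1)z$ on $[0,1]$ and $t\le e^t-1$,

$$\mathbf E\big[e^{tZ_{m,v}/\beta}\big]\le e^{(e^t-1)S_0/\beta}.$$

By Jensen's inequality,

$$\mathbf E\Big[\max_vZ_{m,v}\Big]\le\frac\beta t\ln\sum_v\mathbf E\big[e^{tZ_{m,v}/\beta}\big]\le\frac{\beta\ln|\mathcal V|+(e^t-1)S_0}{t}.$$

Averaging over $m$ shows that some choice of pads satisfies the bound. ∎

If $M\ge2|\mathcal Y|$, a minimizer in (2) is already a suitable partial code. Otherwise we compress it.

**Lemma 2.** *If $\Lambda(M/L,\varepsilon/2)<\infty$, there is a partial code of size $\lfloor M/2\rfloor$, loss at most $\varepsilon$, and value at most $8\Lambda(M/L,\varepsilon/2)$.*

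*Proof.* Let $W$ be a minimizer, and let $q$ be the distribution proportional to $\max_xW(y|x)$. Then $W(y|x)\le(M/L)q(y)$. Put $w(x)=\sum_yW(y|x)$ and $\mathcal X_0=\{x:w(x)\ge1/2\}$. Markov's inequality gives $P(\mathcal X_0)\ge1-\varepsilon$.

Let $N=\lfloor M/2\rfloor\ge M/3$. Draw $Y_1,\dots,Y_N$ independently from $q$, and put

$$\xi_j(x)=\frac{W(Y_j|x)}{Nq(Y_j)}\in[0,3/L].$$

The sum $\sum_j\xi_j(x)$ has mean $w(x)$. For $x\in\mathcal X_0$, the multiplicative Chernoff bound gives

$$\Pr\Big(\sum_j\xi_j(x)<\tfrac14\Big)\le e^{-Lw(x)/24}\le\frac1{2|\mathcal X|}.$$

Hence, with probability at least $1/2$, all these sums are at least $1/4$. On that event, set $\varphi(j|x)=\xi_j(x)/\sum_i\xi_i(x)$ on $\mathcal X_0$, and $\varphi=0$ elsewhere. The loss is at most $\varepsilon$. The value is at most

$$4\sum_j\max_v\sum_xP(x)\xi_j(x)g(x,v).$$

This quantity has mean $4\Lambda(M/L,\varepsilon/2)$, and conditioning on the event at most doubles the mean. ∎

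The two lemmas prove the upper bound in (4).

### B. Converse for the Primary User

Ignoring the message gives $S(f)\ge S_0$. Next, given an $(M,K,\varepsilon)$ code, define

$$W(y|x)=\mathbf 1\{(x,y)\in\mathcal A\}\,\frac1K\sum_{k,m}f(m|x,k)h(y|m,k).$$

The first two constraints in (3) hold by the definition of a code. The third follows from $f\le1$. Since $f(m|x,k)\le K\bar f(m|x)$,

$$\begin{aligned}\Lambda^-&\le\frac1K\sum_{k,m}\sum_yh(y|m,k)\max_v\sum_xP(x)f(m|x,k)g(x,v)\\&\le\sum_{k,m}\max_v\sum_xP(x)\bar f(m|x)g(x,v)=KS(f).\end{aligned}$$

This completes the proof of Theorem 1.

## IV. Exact Order for the Shannon Cipher System

We now apply Theorem 1 to $\mathcal X^n,\mathcal Y^n,\mathcal V^n$. Let $d$ and $d_e$ be distortion functions, extended to blocks by averaging. The acceptable pairs are those with $d(x^n,y^n)\le D$, and the gain is $\mathbf 1\{d_e(x^n,v^n)\le D_e\}$. Take

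$$M_n=\lfloor2^{nR}\rfloor,\qquad K_n=\lfloor2^{nr}\rfloor,\qquad\varepsilon_n=2^{-n\alpha},$$

where $r\ge0$ and $0<\alpha\le\infty$. Denote the resulting quantities by $S_n^\star$, $S_{0,n}$ and $\Lambda_n^\pm$. Let $R(Q,D)$ and $R_e(Q,D_e)$ be the rate-distortion functions for $d$ and $d_e$. The standing assumptions are those of [1]:

- **(A1)** The three alphabets are finite.
- **(A2)** The source is i.i.d., with a distribution $P$ of full support.
- **(A3)** The functions $d$ and $d_e$ are finite and nonnegative, $D\ge\max_x\min_yd(x,y)$, and $D_e\ge D_{e,\min}:=\max_x\min_vd_e(x,v)$.
- **(A4)** $R>\max_{Q:D(Q\|P)\le\alpha}R(Q,D)$.

For a distribution $J$ on $\mathcal X\times\mathcal Y$, let $J_X$ be its first marginal and $I(J)$ its mutual information. Call $J$ *admissible* if $\mathbf E_J[d]\le D$. Define

$$\rho(J)=\min_{P_{V|XY}:\,\mathbf E[d_e(X,V)]\le D_e}I(X;V|Y),$$

$$\bar\rho(Q)=\max\{\rho(J):J\text{ admissible},\ J_X=Q,\ I(J)\le R\}.$$

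The function $\bar\rho(Q)$ is written $R(Q,R,D,D_e)$ in [1]. An *optimal output kernel* for $J$ is the conditional law of $V$ given $Y$ under a test channel attaining $\rho(J)$. With $F(Q)=D(Q\|P)+\bar\rho(Q)$, the exponents in (1) are

$$E_0=\min_Q\big[D(Q\|P)+R_e(Q,D_e)\big],\qquad E_1=\min_{Q:D(Q\|P)\le\alpha}F(Q).$$

The critical key rate is $r_0=E_0-E_1$.

We use the following notation.

- $c$ and $C$ are positive constants that may change from line to line. They depend on the fixed parameters, but not on $n$ or on the types involved. The blocklength is taken large.
- $\|\cdot\|$ is half the $\ell_1$ norm, and $\omega(\delta)=\delta\log(e/\delta)$ on $[0,1]$. Entropy has modulus of continuity $C\omega$.
- $T_Q$ is a type class, and $T_J(y^n)$ is the set of $x^n$ whose joint type with $y^n$ is $J$. We use the standard bounds on their sizes [23, Ch. 2].
- $B(x^n)=\{v^n:d_e(x^n,v^n)\le D_e\}$.

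The following properties are proved in Appendix A.

**Proposition 3.**

- **(P1)** *$|\rho(J)-\rho(J')|\le C\omega(\|J-J'\|)$. If $D_e>D_{e,\min}$, then $\rho$ is Lipschitz.*
- **(P2)** *There is $\eta_0>0$ with the following property. Let $0\le s\le\eta_0$ and $D(Q\|P)\le\alpha+\eta_0$. For every admissible $J$ with $I(J)\le R+s$, there is an admissible $J'$ with $J'_X=Q$, $I(J')\le R-s$, and*
$$\rho(J')\ge\rho(J)-C\big(s+\omega(\|J_X-Q\|)\big).$$
*In particular, $\bar\rho$ is continuous on $\{Q:D(Q\|P)\le\alpha+\eta_0\}$.*
- **(P3)** *If $J$ is admissible and $J_X$ is an $n$-type, then an admissible joint $n$-type with the same first marginal lies within $C/n$ of $J$.*

The explicit prefactor requires a nondegenerate optimum, in the following sense.

- **(B1)** $D_e>D_{e,\min}$. The minimum defining $E_1$ is attained at a unique $Q^\star$, which has full support. The maximum defining $\bar\rho(Q^\star)$ is attained at a unique $J^\star$. Moreover, $\rho^\star:=\rho(J^\star)>0$ and $I(J^\star)<R$.
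- **(B2)** There is a multiplier $\theta$, zero if $D(Q^\star\|P)<\alpha$ and positive otherwise, such that the function $\Phi(Q)=(1+\theta)\big(D(Q\|P)-D(Q^\star\|P)\big)$ satisfies
$$\Phi(Q)+\bar\rho(Q)-\rho^\star\ge c\|Q-Q^\star\|^2,\tag{7}$$
$$\Phi(J_X)+\rho(J)-\rho^\star\le C\|J_X-Q^\star\|^2-c\|J-J^\star\|^2\tag{8}$$
for all $Q$ near $Q^\star$ and all admissible $J$ near $J^\star$.
- **(B3)** There is a kernel $G^\star$ such that each admissible $J$ near $J^\star$ has an optimal output kernel $G_J$ with $\|G_J-G^\star\|\le C\|J-J^\star\|$.

Conditions (7) and (8) are second-order conditions for the outer minimum and the inner maximum. They are verified for two families in Section IV-A. Define

$$\kappa=\begin{cases}1/2,&\theta=0,\\1+\theta/2,&\theta>0.\end{cases}$$

**Theorem 2.** *Assume (A1)–(A4), and let $E=\min\{E_0,r+E_1\}$.*

1. *For every $r\ge0$, $-\log S_n^\star=nE+O(\log^2n)$. The remainder is $O(\log n)$ if $\alpha=\infty$.*
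2. *If $r>r_0$, then*
$$1\le S_n^\star/S_{0,n}\le1+2^{-n(r-r_0)/2+O(\log^2n)}.$$
*If also $D_e>D_{e,\min}$ and $E_0>0$, then $S_n^\star=\Theta(n^{-1/2}2^{-nE})$.*
3. *If $r<r_0$ and $R>\log|\mathcal Y|$, then $S_n^\star=\Theta(2^{-nr}\Lambda_n^-)$.*
4. *If $r<r_0$ and (B1)–(B3) hold, then $S_n^\star=\Theta(n^{-\kappa}2^{-nE})$.*

*Remark 2.* Averaging $W$ over permutations of the coordinates preserves (3) and does not increase (2). Hence $\Lambda_n^-$ reduces to a linear program over joint types, of size polynomial in $n$.

*Remark 3.* The theorem does not give the exact order at $r=r_0$. Nor does it give the exact order for $r<r_0$ when $R\le\log|\mathcal Y|$ and (B1)–(B3) fail, for example because the rate constraint binds at $J^\star$. Part 1 holds in these cases too.

The main step is the evaluation of the linear program, which is carried out in Sections IV-B and IV-C.

**Proposition 4.** *Under (A1)–(A4), $-\log\Lambda_n^\pm=nE_1+O(\log^2n)$, with remainder $O(\log n)$ if $\alpha=\infty$. If (B1)–(B3) also hold, then $\Lambda_n^\pm=\Theta(n^{-\kappa}2^{-nE_1})$.*

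When $\alpha=\infty$ and $R>\log|\mathcal Y|$, the program $\Lambda_n^-$ is exactly the keyless information blurring problem of [1]. Proposition 4 therefore sharpens [1, Theorem 1] as well.

For a joint $n$-type $J$ and any $y^n$ of the corresponding marginal type, let

$$\sigma_n(J)=\max_{v^n}\frac{|\{x^n\in T_J(y^n):d_e(x^n,v^n)\le D_e\}|}{|T_J(y^n)|}.$$

The next two lemmas are proved in Appendices B and C. Part 1 of Lemma 5 is essentially contained in [1].

**Lemma 5.** *Let $(x^n,y^n)$ have joint type $J$.*

1. *$\sigma_n(J)\le n^C2^{-n\rho(J)}$. There is a guessing kernel $G_n^{\mathrm u}$, not depending on $J$, with $G_n^{\mathrm u}(B(x^n)|y^n)\ge n^{-C}2^{-n\rho(J)}$.*

*For the remaining parts, let $D_e>D_{e,\min}$ and $\rho(J)\ge\delta>0$. The constants may depend on $\delta$.*

2. *$\sigma_n(J)\le Cn^{-1/2}2^{-n\rho(J)}$.*
3. *Let $G$ be an optimal output kernel for $J$. Let $G'$ be a kernel that vanishes wherever $G$ does and differs from $G$ by at most $n^{-1/2}$ in each entry. Then its memoryless extension satisfies $G'^n(B(x^n)|y^n)\ge cn^{-1/2}2^{-n\rho(J)}$.*

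**Lemma 6.** *If $D_e>D_{e,\min}$ and $E_0>0$, then $S_{0,n}=\Theta(n^{-1/2}2^{-nE_0})$.*

*Proof of Theorem 2.* Apply Proposition 4 with $|\mathcal Y|=1$, $d\equiv0$ and $\alpha=\infty$. This gives $-\log S_{0,n}=nE_0+O(\log n)$. Combining this with Proposition 4 for the given system yields

$$\frac{\Lambda_n^+}{K_nS_{0,n}}=2^{-n(r-r_0)+O(\log^2n)}.$$

Part 1 follows from (4) with $t=1$. Part 2 follows from (5) and Lemma 6. If $r<r_0$, then (6) gives $\Lambda_n^-\le K_nS_n^\star\le C\Lambda_n^+$. Part 3 follows because $\Lambda_n^+=\Lambda_n^-$ for large $n$ when $R>\log|\mathcal Y|$. Part 4 follows from Proposition 4. ∎

### A. Applications of Theorems 1 and 2

Let $h_b$ denote the binary entropy function.

#### 1) Binary source with Hamming distortion

Let $P=\mathrm{Ber}(p)$ and $0<D_e<D<p\le1/2$, with Hamming distortion for both parties. For all $R$ and $\alpha$ satisfying (A4), we claim that

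$$S_n^\star=\Theta\big(n^{-1/2}\,2^{-n(r+h_b(D)-h_b(D_e))}\big)\quad\text{if }r+h_b(D)-h_b(D_e)<E_0.$$

It is shown in [1, Sec. IV-A] that $\bar\rho(Q)=R_e(Q,D_e)-R(Q,D)$ in this setting. Hence $F(Q)=D(Q\|P)+h_b(D)-h_b(D_e)$ when $H(Q)\ge h_b(D)$, and $F(Q)\ge E_0$ otherwise. So $Q^\star=P$ is the unique minimizer, $\theta=0$, and (7) is Pinsker's inequality.

For an admissible $J$, let $N=X\oplus Y$, $\beta_y=\Pr(N=1|Y=y)$ and $\beta=\Pr(N=1)\le D$. Pass $N$ through its optimal test channel at level $D_e$ to get $\hat N$, and guess $Y\oplus\hat N$. This gives

$$\rho(J)\le[h_b(\beta)-h_b(D_e)]^+-I(Y;\hat N).$$

At a maximizer for $Q^\star$, therefore, $\beta=D$ and $\hat N$ is independent of $Y$. The binary test channel is invertible, so $N$ is independent of $Y$. This determines $J^\star$, and $I(J^\star)=R(P,D)<R$. Thus (B1) holds.

Near $J^\star$, the strong concavity of $h_b$ and the inequality $h_b'(D)>0$ give

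$$\rho(J)=\sum_yJ_Y(y)h_b(\beta_y)-h_b(D_e)\le\rho^\star-c\max_y(\beta_y-D)^2.$$

Since $\beta_0+\beta_1<1$ there, $J$ is a smooth function of $(J_X,\beta_0,\beta_1)$. Together with $D(Q\|P)\le C\|Q-P\|^2$, this proves (8). Finally, $G_J(y\oplus1|y)=(\beta_y-D_e)/(1-2D_e)$, which gives (B3).

#### 2) A binding reliability constraint

Let $X=(X',X'')$ have independent components, with $X'$ uniform on $m$ letters and $X''\sim\mathrm{Ber}(p)$. The receiver must recover $X'$ exactly, and $R>\log m$. The eavesdropper uses Hamming distortion on $\mathcal X$, with $0<D_e<p<1/2$. Then $E_1\le1$, while Fano's inequality gives $E_0\ge\log m-1-D_e\log(2m)$. Fix $m$ large, so that $r_0>0$.

An admissible $J$ is a linear function of $J_X$. Near $P$ we have $\bar\rho(Q)=H_Q(X''|X')-h_b(D_e)$, and the optimal output kernel is smooth. Take $q<p$ close to $p$, and let $\alpha=D(\mathrm{Ber}(q)\|\mathrm{Ber}(p))$. Define $\theta>0$ by

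$$\theta\log\frac{1-q}q=(1+\theta)\log\frac{1-p}p.$$

Up to an affine term, $\Phi+\bar\rho$ equals $\theta D(Q\|P)-H_Q(X')$. It is therefore smooth and strongly convex, and it is stationary at $Q^\star=\mathrm{Unif}\times\mathrm{Ber}(q)$. This gives (B1)–(B3). As $q\uparrow p$ we have $\theta\to\infty$, so arbitrarily large powers $\kappa$ occur.

#### 3) A lenient eavesdropper, and the remaining constant

Suppose that for each $y^n$ there is a $v^n$ such that $d(x^n,y^n)\le D$ implies $d_e(x^n,v^n)\le D_e$. This covers the setting first studied by Weinberger and Merhav. The objective in (2) is then the total mass $\sum P W$, so $1-\varepsilon_n\le\Lambda_n^\pm\le1$. By (6), $S_n^\star=\Theta(2^{-nr})$ for all $r<E_0$.

Even here the constant encodes a classical problem. Let $A_n$ be the largest size of a binary code of length $n$ with minimum distance at least $2\lfloor nD_e\rfloor+1$.

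**Proposition 7.** *Let the source be uniform and binary, with Hamming distortions, $D=0$, $0<D_e<1/4$, $\alpha=\infty$ and $R>1$. Then $S_n^\star\ge2/(K_n+A_n)$, and $S_n^\star=1/K_n$ if $K_n\le A_n$.*

*Proof.* Each message leaves at most $K_n$ candidates for $X^n$. Among them, choose a maximal family of disjoint pairs at distance at most $2\lfloor nD_e\rfloor$. One guess covers each pair. The unpaired candidates form a code, so there are at most $A_n$ of them. Thus at most $(K_n+A_n)/2$ guesses cover all candidates, which proves the inequality.

If $K_n\le A_n$, use the key to select a codeword and send its sum with $X^n$. The $K_n$ candidates are equally likely, and no guess covers two of them. Theorem 1 gives the matching lower bound. ∎

Let $a^\star=\liminf n^{-1}\log A_n$. Then $K_nS_n^\star\to1$ for $r<a^\star$, whereas $\limsup K_nS_n^\star\ge2$ for $r>a^\star$. Knowing $S_n^\star$ to within a factor $1+o(1)$ for all $r$ would therefore determine $a^\star$. To our knowledge, that problem remains open.

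#### 4) Binary sources with memory

In this application we drop (A2) and (A4). The proof is in Appendix D.

**Proposition 8.** *Let $X^n=U^n\oplus N^n$, where $N^n$ is i.i.d. $\mathrm{Ber}(p)$ and $U^n$ is independent of $N^n$ with an arbitrary law. Use Hamming distortions with $0\le D_e<D<p<1/2$. Let $0<\alpha<D(\mathrm{Ber}(D)\|\mathrm{Ber}(p))$ and $R>0$. Suppose that, for some $\eta>0$ and all large $n$,*

$$\Pr\big(P_{X^n}(X^n)<2^{-n(R+h_b(D)-\eta)}\big)\le\varepsilon_n/4.\tag{9}$$

*Put $E'=r+h_b(D)-h_b(D_e)$. If $\liminf(-n^{-1}\log S_{0,n})>E'$, then*

$$S_n^\star=\begin{cases}\Theta(n^{-1/2}2^{-nE'}),&D_e>0,\\ \Theta(n^{1/2}2^{-nE'}),&D_e=0.\end{cases}$$

*If $\limsup(-n^{-1}\log S_{0,n})<E'$, then $S_n^\star/S_{0,n}\to1$ exponentially fast.*

Condition (9) holds whenever $R>1+\alpha-h_b(D)$. Neither stationarity nor ergodicity is needed. Gray [24] showed that the stationary symmetric Markov chain with transition probability $q\in(0,1/2)$ has the required form for

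$$p\le\tfrac12\Big(1-\sqrt{1-q^2/(1-q)^2}\Big).$$

### B. Achievability Proof

We prove the upper bounds on $\Lambda_n^+$ in Proposition 4. Let $s_n=C_0(\log n)/n$, where $C_0$ is a sufficiently large constant.

Choose a set $\mathcal S$ of source types to keep, so that the discarded types have probability at most $\varepsilon_n/2$. For each $Q\in\mathcal S$, choose an admissible joint type $J_Q$ with first marginal $Q$ and $I(J_Q)\le R-s_n$. For $x^n\in T_Q$, let $W(\cdot|x^n)$ be uniform on the sequences having joint type $J_Q$ with $x^n$. Set $W=0$ on discarded types. Since $L=O(n)$,

$$\sum_{y^n}\max_{x^n}W(y^n|x^n)\le n^C2^{n(R-s_n)}\le M_n/L.$$

Thus $W$ is feasible. Given the source type $Q$ and the output $y^n$, the source is uniform on $T_{J_Q}(y^n)$. Hence

$$\Lambda_n^+\le\sum_{Q\in\mathcal S}P^n(T_Q)\,\sigma_n(J_Q).\tag{10}$$

**The general bound.** Keep the types with $D(Q\|P)\le\alpha+s_n$. Let $t=s_n/\alpha$, which is zero if $\alpha=\infty$. For a kept type $Q$, put $Q'=(1-t)Q+tP$. By convexity, $D(Q'\|P)\le\min\{\alpha,D(Q\|P)\}$.

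Apply (P2) with $s=2s_n$ to a maximizer for $\bar\rho(Q')$, and then round by (P3). The rounding changes $I$ and $\rho$ by at most $s_n$. We obtain an allowed $J_Q$ with

$$\rho(J_Q)\ge\bar\rho(Q')-C(s_n+\omega(t)).$$

By (10) and part 1 of Lemma 5,

$$\Lambda_n^+\le n^C2^{-nE_1+Cn(s_n+\omega(t))}.$$

This is the required bound, because $n\omega(t)=O(\log^2n)$, and $\omega(t)=0$ if $\alpha=\infty$.

**The exact order.** Assume (B1)–(B3). Compactness and the uniqueness of $J^\star$ give the following fact.

**(F)** If $J_i$ are admissible, $(J_i)_X\to Q^\star$, $\limsup I(J_i)\le R$, and $\liminf\rho(J_i)\ge\rho^\star$, then $J_i\to J^\star$.

Fix a small open neighborhood $\mathcal N$ of $Q^\star$. By (F) and the continuity of $\bar\rho$, the maximizers for $Q\in\mathcal N$ are close to $J^\star$. In particular, they have $I$ bounded away from $R$ and $\rho$ bounded away from zero. Round such a maximizer by (P3) to get $J_Q$. Since $\rho$ is Lipschitz, part 2 of Lemma 5 gives

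$$\sigma_n(J_Q)\le Cn^{-1/2}2^{-n\bar\rho(Q)},\qquad Q\in\mathcal N.$$

By the uniqueness of $Q^\star$, there is $\eta\in(0,\eta_0)$ such that $F(Q)\ge E_1+\eta$ whenever $Q\notin\mathcal N$ and $D(Q\|P)\le\alpha+\eta$. Keep these types, using (P2) and (P3) to get $\rho(J_Q)\ge\bar\rho(Q)-o(1)$. They contribute at most $2^{-n(E_1+\eta/2)}$ to (10). Discard all other types outside $\mathcal N$. Their probability is at most $\varepsilon_n/4$.

For $Q\in\mathcal N$, put

$$k=|\mathcal X|-1,\quad\tau=\frac1{1+\theta},\quad z(Q)=n(\bar\rho(Q)-\rho^\star),\quad q(Q)=n\|Q-Q^\star\|^2.$$

Stirling's formula gives, uniformly on $\mathcal N$,

$$P^n(T_Q)=\Theta\big(n^{-k/2}2^{-nD(Q\|P)}\big).\tag{11}$$

Combining this with (7),

$$P^n(T_Q)\le Cn^{-k/2}\,2^{-nD(Q^\star\|P)}\,2^{\tau z(Q)-cq(Q)},\tag{12}$$

$$P^n(T_Q)\sigma_n(J_Q)\le Cn^{-(k+1)/2}\,2^{-nE_1}\,2^{-(1-\tau)z(Q)-cq(Q)}.\tag{13}$$

If $\theta=0$, keep every type in $\mathcal N$. Then $\tau=1$ and $\sum_Q2^{-cq(Q)}\le Cn^{k/2}$. So (13) sums to at most $Cn^{-1/2}2^{-nE_1}$.

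Now let $\theta>0$. The function $a(x)=\log(Q^\star(x)/P(x))$ is not constant, because $D(Q^\star\|P)=\alpha>0$. We have

$$n(D(Q\|P)-\alpha)=n\langle a,Q-Q^\star\rangle+O(q(Q)).\tag{14}$$

Apply (7), and apply (8) to a maximizer for $Q$. Together with (14), they give

$$z(Q)=-(1+\theta)n\langle a,Q-Q^\star\rangle+O(q(Q)).$$

We count the types with $q(Q)\le i$, where $i\ge1$, and with $z(Q)$ in a given unit interval. Fix two letters on which $a$ differs. Each of the other $k-1$ letter counts takes $O(\sqrt{ni})$ values. Given these counts, the last display leaves $O(i)$ choices for the remaining two. There are thus at most $Ci(ni)^{(k-1)/2}$ such types. Summing over integers $i$, we get for every real $j$

$$\sum_{Q\in\mathcal N:\,j\le z(Q)<j+1}2^{-cq(Q)}\le Cn^{(k-1)/2}.\tag{15}$$

Discard the types in $\mathcal N$ with $z(Q)<z_0:=(\log n)/(2\tau)-b$. By (12) and (15), their probability is at most

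$$Cn^{-1/2}2^{\tau z_0}\varepsilon_n=C2^{-\tau b}\varepsilon_n.$$

This is at most $\varepsilon_n/4$ for a large constant $b$. By (13) and (15), the remaining types in $\mathcal N$ contribute at most

$$Cn^{-1}2^{-nE_1}2^{-(1-\tau)z_0}=O\big(n^{-1-\theta/2}2^{-nE_1}\big),$$

as required.

### C. Converse Proof

We prove the lower bounds on $\Lambda_n^-$ in Proposition 4. Let $W$ attain $\Lambda_n^-$. A maximum is at least an average, so every guessing kernel $G_n$ satisfies

$$\Lambda_n^-\ge\sum_{x^n,y^n}P^n(x^n)W(y^n|x^n)\,G_n(B(x^n)|y^n).\tag{16}$$

Call a pair *good* if its joint type $J$ is admissible and $I(J)\le R+s_n$. By the last constraint in (3), the $P^nW$-mass of a joint type $J$ with $J_X=Q$ is at most

$$P^n(T_Q)\frac{|T_J(y^n)|}{|T_Q|}M_n\le n^CP^n(T_Q)2^{n(R-I(J))}.$$

Those with $I(J)>R+s_n$ therefore have total mass at most $P^n(T_Q)/4$. The mass missing from $W$ is at most $\varepsilon_n$. This proves the following fact.

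**(G)** If a set of source types has probability $\pi\ge4\varepsilon_n$, then the good pairs with source type in that set have mass at least $\pi/2$.

**The general bound.** Let $Q^\star$ be any minimizer for $E_1$, and let $t=2s_n/\alpha$. Choose a type $Q$ within $C/n$ of $(1-t)Q^\star+tP$. Then

$$D(Q\|P)\le(1-t)D(Q^\star\|P)+s_n\le\alpha-s_n,$$

so $P^n(T_Q)\ge4\varepsilon_n$. By (P2), the joint type $J$ of any good pair with source type $Q$ satisfies

$$\rho(J)\le\bar\rho(Q^\star)+C\big(s_n+\omega(t+C/n)\big).$$

Use $G_n^{\mathrm u}$ in (16) and apply (G). We obtain

$$-\log\Lambda_n^-\le nE_1+Cn\big(s_n+\omega(t+C/n)\big).$$

The remainder is $O(\log^2n)$, and it is $O(\log n)$ when $\alpha=\infty$.

**The exact order.** Guessing a type uniformly loses a polynomial factor. We therefore concentrate the eavesdropper's choice near $G^\star$.

Let $\mathcal G_n$ be the set of kernels whose entries are multiples of $1/\lceil\sqrt n\rceil$. Give $G\in\mathcal G_n$ probability proportional to $2^{-c_1n\|G-G^\star\|^2}$, where $c_1>0$ is a small constant. The normalizing sum is bounded in $n$. Define $G_n$ as follows. With probability $1/2$, draw $G$ in this way and guess according to $G^n(\cdot|y^n)$. Otherwise, use $G_n^{\mathrm u}$.

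We claim that every good pair whose source type satisfies $\|Q-Q^\star\|\le n^{-1/2}$ obeys

$$G_n(B(x^n)|y^n)\ge cn^{-1/2}\,2^{-n\rho^\star+n\Phi(Q)}.\tag{17}$$

First suppose that its joint type $J$ lies in a small fixed neighborhood of $J^\star$. Round each entry of $G_J$ up or down to obtain $G'\in\mathcal G_n$, leaving the zero entries unchanged. By (B3), $G'$ is drawn with probability at least $c\,2^{-Cc_1n\|J-J^\star\|^2}$, where $C$ does not depend on $c_1$. Part 3 of Lemma 5 gives

$$G_n(B(x^n)|y^n)\ge cn^{-1/2}\,2^{-n\rho(J)-Cc_1n\|J-J^\star\|^2}.$$

For small $c_1$, condition (8) turns this into (17).

If $J$ lies outside that neighborhood, then (F) gives $\rho(J)\le\rho^\star-c$ for large $n$. Since $n\Phi(Q)=O(\sqrt n)$, the component $G_n^{\mathrm u}$ already gives (17). This proves the claim.

Suppose $\theta=0$. There are at least $cn^{k/2}$ types within $n^{-1/2}$ of $Q^\star$. Each has probability at least $4\varepsilon_n$, because $D(Q^\star\|P)<\alpha$. By (G), (11) and (17), each contributes at least $cn^{-(k+1)/2}2^{-nE_1}$ to (16). Hence $\Lambda_n^-\ge cn^{-1/2}2^{-nE_1}$.

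Suppose $\theta>0$, and let $\ell=\max a-\min a$. For a constant $b$, let $\mathcal S$ consist of the types within $n^{-1/2}$ of $Q^\star$ that satisfy

$$-\ell\le n\langle a,Q-Q^\star\rangle+\tfrac12\log n+b\le0.$$

Then $|\mathcal S|\ge cn^{(k-1)/2}$ for large $n$, with $c$ independent of $b$. To see this, fix two letters on which $a$ differs, and choose the other $k-1$ counts freely within a small multiple of $\sqrt n$ of $nQ^\star$. Moving one unit between the two letters changes $n\langle a,Q\rangle$ by a fixed nonzero amount of size at most $\ell$. So the window can be reached without leaving the ball.

By (11) and (14), the set $\mathcal S$ has probability at least $c2^b\varepsilon_n$. Fix $b$ so that this is at least $4\varepsilon_n$. On $\mathcal S$ we have $n\Phi(Q)=-\frac{1+\theta}2\log n+O(1)$. Therefore (G), (16) and (17) give

$$\Lambda_n^-\ge c\,\varepsilon_n\,n^{-1/2}\,n^{-(1+\theta)/2}\,2^{-n\rho^\star}=cn^{-1-\theta/2}2^{-nE_1}.$$

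Since $\Lambda_n^-\le\Lambda_n^+$, Proposition 4 is proved. ∎

## Appendix A: Proof of Proposition 3

We first record how to repair a distortion constraint. Suppose $\mathbf E[d(X,Y)]\le D+\delta$. Let $\Delta$ be the least positive value of $d(x,y)-\min_{y'}d(x,y')$; if there is none, no repair is needed. Replace $Y$ by a minimizer of $d(X,\cdot)$ on a part, of probability $\delta/\Delta$, of the event that it is not one. If that event has smaller probability, use all of it. By (A3), the new distortion is at most $D$. The joint law moves by at most $C\delta$. The same argument applies to $d_e$.

**Proof of (P1).** Apply an optimal test channel for $J$ to $J'$, extending it arbitrarily where $J=0$, and repair the distortion. The joint law of $(X,Y,V)$ moves by at most $C\|J-J'\|$. Continuity of entropy and symmetry give the first claim.

Now let $D_e>D_{e,\min}$. The conditional rate-distortion function is convex and nonincreasing in the distortion level. It lies in $[0,\log|\mathcal X|]$ at levels from $D_{e,\min}$ on. So every subgradient $-\lambda$ at $D_e$ satisfies

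$$0\le\lambda\le\lambda_{\max}:=\frac{\log|\mathcal X|}{D_e-D_{e,\min}}.$$

Lagrange duality gives

$$\rho(J)=\max_{0\le\lambda\le\lambda_{\max}}\min_G\Big[-\sum_{x,y}J(x,y)\log u(x,y)-\lambda D_e\Big],\qquad u(x,y)=\sum_vG(v|y)2^{-\lambda d_e(x,v)}.\tag{18}$$

Since $|\log u|\le\lambda_{\max}\max d_e$, the function $\rho$ is Lipschitz.

**Proof of (P2).** The argument for (P1) also shows that $R(Q,D)$ is continuous in $Q$. By (A4), there is $\eta_0>0$ such that $R(Q,D)\le R-2\eta_0$ whenever $D(Q\|P)\le\alpha+\eta_0$.

Let $\delta=\|J_X-Q\|$. Obtain $J_1$ by repairing $Q\times J_{Y|X}$. Then

$$I(J_1)\le R+s+C\omega(\delta),\qquad\rho(J_1)\ge\rho(J)-C\omega(\delta).$$

Let $J_0$ attain $R(Q,D)$, and set

$$J'=(1-t)J_1+tJ_0,\qquad t=\min\Big\{1,\frac{2s+C\omega(\delta)}{2\eta_0}\Big\}.$$

Mutual information is convex in the channel, so $I(J')\le R-s$.

To bound $\rho(J')$, couple $(X,Y_0)\sim J_0$ with $(X,Y_1)\sim J_1$. Let $U$ be an independent bit with $\Pr(U=0)=t$, and put $Y=Y_U$. Generate $V$ from $(X,Y)$ by an optimal test channel for $J'$. Then

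$$\rho(J')=I(X,U;V|Y)\ge(1-t)I(X;V|Y_1,U=1),$$

$$\rho(J_1)\le I(X;V,U|Y_1)\le(1-t)I(X;V|Y_1,U=1)+t\log|\mathcal X|.$$

Thus $\rho(J')\ge\rho(J_1)-t\log|\mathcal X|$, as needed. Taking $s=0$ gives the continuity of $\bar\rho$.

**Proof of (P3).** Round every entry of $J$ down to a multiple of $1/n$. For each $x$, give the leftover mass to a minimizer of $d(x,\cdot)$. This preserves $J_X$ and does not increase the distortion. ∎

## Appendix B: Proof of Lemma 5

We use the following consequence of the Berry–Esseen theorem. Let $Z$ be a sum of at most $n$ independent, uniformly bounded variables, with $\operatorname{var}Z\ge cn$. Its distribution function is then within $C/\sqrt n$ of the Gaussian one with the same mean and variance. Hence:

- **(BE1)** Every unit interval has probability at most $C/\sqrt n$.
- **(BE2)** If $|\mathbf E Z-z|\le C\sqrt n$, then $\Pr(z-\ell\le Z\le z)\ge1/\sqrt n$ for a large enough constant $\ell$ and all large $n$.

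Throughout this appendix, $Z=\sum_id_e(x_i,v_i)$.

**Proof of 1).** Fix $y^n$ and $v^n$. The successful sequences in $T_J(y^n)$ fall into at most $n^C$ joint types with $(y^n,v^n)$. Each such type contains at most $2^{nH(X|Y,V)}\le2^{n(H_J(X|Y)-\rho(J))}$ of them. Dividing by $|T_J(y^n)|$ gives the bound on $\sigma_n$.

Let $G_n^{\mathrm u}$ choose a conditional type of $v^n$ given $y^n$ uniformly, and then a uniform sequence of that conditional type. It produces any given joint $n$-type extending $J$ with probability at least $n^{-C}2^{-nI(X;V|Y)}$. Rounding an optimal test channel as in (P3) gives such a type with $\mathbf E[d_e]\le D_e$ and $I(X;V|Y)\le\rho(J)+C(\log n)/n$.

**Optimality conditions.** For parts 2 and 3, let $-\lambda$ be a subgradient as in Appendix A. The conditional rate-distortion function vanishes at level $\max d_e$, so $\delta/\max d_e\le\lambda\le\lambda_{\max}$.

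Let $G$ be an optimal output kernel, and define $u$ by (18). We apply the standard optimality conditions [25, Sec. 2.5] to each $y$ of positive probability, with the common slope $\lambda$. They say that the optimal test channel is

$$T(v|x,y)=G(v|y)2^{-\lambda d_e(x,v)}/u(x,y),$$

that its mean distortion is $D_e$, and that

$$\gamma(y,v):=\sum_x\frac{J(x|y)2^{-\lambda d_e(x,v)}}{u(x,y)}\le1,\quad\text{with equality if }G(v|y)>0.\tag{19}$$

Moreover, every pair of type $J$ satisfies

$$\prod_iu(x_i,y_i)=2^{-n(\rho(J)+\lambda D_e)}.\tag{20}$$

**Proof of 2).** Fix $y^n$ and $v^n$, and write $\mathcal T=T_J(y^n)$. We may assume that some member of $\mathcal T$ has $Z\le nD_e$. Define product measures $\mu$ and $\nu$ on $\mathcal X^n$ by

$$\mu_i(x)=J(x|y_i),\qquad\nu_i(x)=\frac{J(x|y_i)2^{-\lambda d_e(x,v_i)}}{u(x,y_i)\gamma(y_i,v_i)}.$$

Since $u\le1$ and $\gamma\le1$, we have $\nu_i\ge\zeta\mu_i$, where $\zeta=2^{-\lambda_{\max}\max d_e}$. The measure $\mu$ is constant on $\mathcal T$. By (19) and (20), the fraction of $\mathcal T$ on which the guess succeeds is at most

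$$\frac{2^{-n\rho(J)}}{\mu(\mathcal T)}\sum_{j\ge0}2^{-\lambda j}\,\nu\big(\mathcal T\cap\{j\le nD_e-Z<j+1\}\big).\tag{21}$$

Since $\mu(\mathcal T)\ge n^{-C}$, the next two claims bound (21) by $Cn^{-1/2}2^{-n\rho(J)}$.

*Claim 1:* $\nu(\mathcal T)\le C\mu(\mathcal T)$.

Generate $\nu$ by marking each position independently with probability $\zeta$. Draw marked symbols from $\mu_i$, and unmarked ones from the residual law.

Fix a letter $y$ that occurs $n_y$ times, and put

$$p_x=J(x|y),\qquad\psi(m)=(1+m)^{1/2}\prod_x(1+mp_x)^{-1/2}.$$

In $m$ draws from $p$, the probability of counts $(k_x)$ is $\prod_x\mathrm{Poi}_{mp_x}(k_x)/\mathrm{Poi}_m(m)$, where $\mathrm{Poi}_a$ is the Poisson mass function. Stirling's formula gives $\max_k\mathrm{Poi}_a(k)\le C(1+a)^{-1/2}$ and $\mathrm{Poi}_k(k)\ge c(1+k)^{-1/2}$. So every count vector has probability at most $C\psi(m)$. Likewise, the vector $n_yp$ has probability at least $c\psi(n_y)$ in $n_y$ draws.

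Given the marks and the unmarked symbols, the event $\mathcal T$ prescribes the counts of the marked symbols. The number $m$ of marked occurrences of $y$ is $\mathrm{Bin}(n_y,\zeta)$, and

$$\mathbf E\Big[\frac{\psi(m)}{\psi(n_y)}\Big]\le\mathbf E\Big[\Big(\frac{1+n_y}{1+m}\Big)^{|\mathcal X|/2}\Big]\le(2/\zeta)^{|\mathcal X|/2}+(1+n_y)^{|\mathcal X|/2}e^{-\zeta n_y/8}\le C.$$

Multiplying over $y$ proves the claim.

*Claim 2:* For each unit interval $\mathcal I$, $\ \nu(\mathcal T\cap\{Z\in\mathcal I\})\le Cn^{-1/2}\nu(\mathcal T)+e^{-cn}$.

Choose $x^n\in\mathcal T$ with $Z\le nD_e$, and let $(X,Y,V)$ have the joint type of $(x^n,y^n,v^n)$. Let $(X',V')$ be a conditionally independent copy of $(X,V)$ given $Y$. Since $I(X;V'|Y)=0$, the subgradient inequality gives $\mathbf E[d_e(X,V')]\ge D_e+\delta/\lambda_{\max}$. Hence

$$\mathbf E\big[d_e(X,V')+d_e(X',V)-d_e(X,V)-d_e(X',V')\big]\ge2\delta/\lambda_{\max}.$$

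So some tuple $(y,x,v,x',v')$ of probability at least $c$ has

$$\Delta:=d_e(x,v')+d_e(x',v)-d_e(x,v)-d_e(x',v')>0.$$

In particular, $x\ne x'$, $v\ne v'$, and $J(x|y),J(x'|y)\ge c$. Also, each of $(y,v)$ and $(y,v')$ occurs at least $cn$ times in $(y^n,v^n)$. Form at least $cn$ disjoint pairs of positions, each containing one position of either kind.

Draw a sequence from $\nu$, and call a pair *active* if its symbols are $x$ and $x'$ in some order. Each order has probability at least $c$, independently across pairs. So at least $cn$ pairs are active, except with probability $e^{-cn}$.

Condition on everything except the orders within the active pairs. This determines whether $\mathcal T$ occurs. The orders remain independent, and each has both outcomes with probability at least $c$. Reversing one order changes $Z$ by $\pm\Delta$. As $\Delta$ ranges over a finite set of positive values, (BE1) proves the claim.

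**Proof of 3).** Define $u'$ and $T'$ from $G'$ with the same $\lambda$. They differ from $u$ and $T$ by $O(n^{-1/2})$. By (19) and the support condition,

$$\sum_{x,y}J(x,y)\frac{u'(x,y)-u(x,y)}{u(x,y)}=\sum_{y,v}J_Y(y)\big(G'(v|y)-G(v|y)\big)\gamma(y,v)=0.$$

Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, it follows that $\prod_iu'(x_i,y_i)\ge c\prod_iu(x_i,y_i)$.

For each $(x,y)$, the boundedness of $\lambda d_e$ gives

$$D\big(T(\cdot|x,y)\,\|\,G(\cdot|y)\big)=\log\mathbf E_T\big[2^{\lambda(d_e-\mathbf E_Td_e)}\big]\le C\operatorname{var}_T(d_e).$$

The $J$-average of the left side is $\rho(J)\ge\delta$. So under $\prod_iT'(\cdot|x_i,y_i)$, the sum $Z$ has variance at least $cn$ and mean $nD_e+O(\sqrt n)$. By (BE2) and (20),

$$G'^n(B(x^n)|y^n)=\prod_iu'(x_i,y_i)\;\mathbf E_{T'}\big[2^{\lambda Z}\mathbf 1\{Z\le nD_e\}\big]\ge cn^{-1/2}2^{-n\rho(J)}.\qquad\blacksquare$$

## Appendix C: Proof of Lemma 6

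The exponent $E_0$ is the minimum of the convex function $D(Q_{XV}\|P\times Q_V)$ subject to $\mathbf E[d_e]\le D_e$. This constraint is strictly feasible. By Lagrange duality, there is $\lambda\ge0$ such that

$$E_0=\min_v\chi(v)-\lambda D_e,\qquad\chi(v)=-\log\sum_xP(x)2^{-\lambda d_e(x,v)}.$$

Since $E_0>0$, we have $\lambda>0$. An optimal $Q_{XV}$ therefore has mean distortion $D_e$. Its marginal $Q_V$ is supported on minimizers of $\chi$, and its conditional laws are $P_v(x)\propto P(x)2^{-\lambda d_e(x,v)}$.

For any $v^n$, with $Z=\sum_id_e(X_i,v_i)$,

$$P^n(Z\le nD_e)=2^{n\lambda D_e-\sum_i\chi(v_i)}\;\mathbf E_{\prod_iP_{v_i}}\big[2^{-\lambda(nD_e-Z)}\mathbf 1\{Z\le nD_e\}\big].\tag{22}$$

Call $v$ *flat* if $d_e(\cdot,v)$ is constant. This constant exceeds $D_e$, because $E_0>0$. Hence, in any guess that can succeed, the fraction of flat letters is bounded away from one. The same is true of their probability under $Q_V$. In both cases the tilted variance of $Z$ is at least $cn$.

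Applying (BE1) to (22) on successive unit intervals gives the upper bound. For the lower bound, take $v^n$ with letters in the support of $Q_V$ and type within $C/n$ of $Q_V$. The first factor in (22) is then $2^{-nE_0}$, and the tilted mean of $Z$ is $nD_e+O(1)$. Now apply (BE2). ∎

## Appendix D: Proof of Proposition 8

Let $w=\lfloor nD\rfloor$. Put $\pi_n=n^{-1/2}2^{-n(h_b(D)-h_b(D_e))}$ if $D_e>0$, and $\pi_n=n^{1/2}2^{-nh_b(D)}$ if $D_e=0$. By (5) and (6), it suffices to show that $\Lambda_n^\pm=\Theta(\pi_n)$.

**Upper bound.** Run a random walk $(Z_j)$ on $\{0,1\}^n$, independent of $U^n$, that starts at zero and flips a uniformly chosen coordinate at each step. Let $\Pi$ be an independent Poisson variable with mean $-\frac n2\ln(1-2p)$. The coordinates of $Z_\Pi$ are i.i.d. $\mathrm{Ber}(p)$, so we may take $N^n=Z_\Pi$.

Let $\tau$ be the first time the walk has weight $w$. The weight changes by one at each step, so

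$$\Pr(\tau>\Pi)\le\Pr(|N^n|<w)\le2^{-nD(\mathrm{Ber}(D)\|\mathrm{Ber}(p))}\le\varepsilon_n/4.$$

On $\{\tau\le\Pi\}$, put $Y^n=X^n\oplus Z_\tau$. Given $(\tau,\Pi)$, the point $Z_\tau$ is uniform on the sphere of radius $w$, by symmetry. It is also independent of $Y^n$, which is determined by $U^n$ and the later steps. Hence, for a subprobability measure $\nu$,

$$\Pr(X^n=x^n,\,Y^n=y^n,\,\tau\le\Pi)=\nu(y^n)\binom nw^{-1}\mathbf 1\{|x^n\oplus y^n|=w\}.$$

Define $P_{X^n}(x^n)W(y^n|x^n)$ to be this quantity when $P_{X^n}(x^n)\ge2^{-n(R+h_b(D)-\eta)}$, and set $W=0$ otherwise. By (9), the missing mass is at most $\varepsilon_n/2$. Also,

$$\sum_{y^n}\max_{x^n}W(y^n|x^n)\le2^{n(R+h_b(D)-\eta)}\binom nw^{-1}\le M_n/L.$$

So $\Lambda_n^+$ is at most the largest fraction of the sphere of radius $w$ that one guess can cover. If $D_e=0$, this fraction is $\binom nw^{-1}=O(\pi_n)$. If $D_e>0$, apply part 2 of Lemma 5 with trivial side information and source type $\mathrm{Ber}(w/n)$. Here $\rho=h_b(D)-h_b(D_e)+O(1/n)$, so the fraction is again $O(\pi_n)$.

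**Lower bound.** Inequality (16) holds for any source. Let the eavesdropper guess $y^n\oplus\Xi^n$, where $\Xi^n$ is independent noise. Then

$$\Lambda_n^-\ge(1-\varepsilon_n)\min_{|z^n|\le w}\Pr\big(|z^n\oplus\Xi^n|\le nD_e\big).$$

If $D_e=0$, take $\Xi^n$ uniform on the ball of radius $w$. Since $D<1/2$, that ball has $O\big(\binom nw\big)$ points, so the minimum is at least $c\pi_n$.

If $D_e>0$, take $\Xi^n$ i.i.d. with parameter $(w/n-D_e)/(1-2D_e)$. This is the optimal output law for $\mathrm{Ber}(w/n)$. The parameter is below $1/2$, so $|z^n\oplus\Xi^n|$ is stochastically increasing in $|z^n|$. The minimum is therefore attained at $|z^n|=w$, where part 3 of Lemma 5 bounds it below by $c\pi_n$. ∎

## References

[1] I. Issa and A. B. Wagner, "Measuring secrecy by the probability of a successful guess," *IEEE Trans. Inf. Theory*, vol. 63, 2017. arXiv:1507.02342.

[2] D. X. Song, D. Wagner, and X. Tian, "Timing analysis of keystrokes and timing attacks on SSH," in *Proc. USENIX Security Symp.*, 2001.

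[3] N. Weinberger and N. Merhav, "A large deviations approach to secure lossy compression," *IEEE Trans. Inf. Theory*, vol. 63, 2017. Earlier version: arXiv:1504.05756.

[4] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, vol. 28, 1949.

[5] N. Merhav and E. Arıkan, "The Shannon cipher system with a guessing wiretapper," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[6] H. Yamamoto, "Rate-distortion theory for the Shannon cipher system," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[7] C. Schieler and P. Cuff, "The henchman problem: Measuring secrecy by the minimum distortion in a list," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[8] M. K. Hanawal and R. Sundaresan, "The Shannon cipher system with a guessing wiretapper: General sources," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[9] N. Merhav, "A large-deviations notion of perfect secrecy," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

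[10] M. S. Alvim, K. Chatzikokolakis, C. Palamidessi, and G. Smith, "Measuring information leakage using generalized gain functions," in *Proc. IEEE Computer Security Foundations Symp.*, 2012.

[11] I. Issa, A. B. Wagner, and S. Kamath, "An operational approach to information leakage," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[12] Z. Wu, L. Bai, and L. Zhou, "Successive refinement of Shannon cipher system under maximal leakage," arXiv:2308.07203.

[13] M. H. R. Khouzani and P. Malacaria, "Leakage-minimal design: Universality, limitations, and applications," in *Proc. IEEE Computer Security Foundations Symp.*, 2017.

[14] S. T. Jose and A. A. Kulkarni, "Linear programming-based converses for finite blocklength lossy joint source-channel coding," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[15] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

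[16] C. G. Günther, "A universal algorithm for homophonic coding," in *Proc. EUROCRYPT*, 1988.

[17] A. Russell and H. Wang, "How to fool an unbounded adversary with a short key," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[18] Y. Dodis and A. Smith, "Entropic security and the encryption of high entropy messages," in *Proc. Theory of Cryptography Conf.*, 2005.

[19] B. Ryabko, "Using data compression and randomization to build an unconditionally secure short key cipher," arXiv:2112.10173.

[20] R. R. Bahadur and R. Ranga Rao, "On deviations of the sample mean," *Ann. Math. Statist.*, vol. 31, 1960.

[21] Z. Zhang, E.-H. Yang, and V. K. Wei, "The redundancy of source coding with a fidelity criterion, Part I: Known statistics," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[22] A. Mahmood and A. B. Wagner, "Minimax rate-distortion," arXiv:2202.04481.

[23] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

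[24] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[25] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.
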